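\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\sca}{\mathfrak{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\bm{1}}
\newcommand{\Lloc}{\mathrm{L}^2_{\mathrm{loc}}}
\newcommand{\Mo}{\mathbf{M}_1}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Domains of attraction for additive functionals of one-dimensional diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for an additive functional of a positive recurrent diffusion on the line to have a limit law. The integrand is only assumed locally integrable. The limit is Gaussian exactly when an explicit function is slowly varying. Convergence in the $\Mo$ topology to a stable process with jumps of both signs is equivalent to regular variation in quadratic mean of a primitive of the integrand. For monotone integrands, the same condition characterizes all non-Gaussian limits. In general the criterion is expressed through a linear differential equation, and we show that regular variation is then not necessary.
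\end{abstract}

\noindent\textit{Mathematics Subject Classification:} 60J60, 60F05, 60F17.

\noindent\textit{Keywords and phrases: Additive functionals, Domains of attraction, Local times, Indefinite strings.}

\section{Introduction and main results}

Let $b:\R\to\R$ and $\sigma:\R\to(0,\infty)$ be continuous, let $B$ be a Brownian motion, and set
\begin{equation}\label{SDE}
X_t=\int_0^t b(X_s)\dr s+\int_0^t\sigma(X_s)\dr B_s,\qquad A_t=\int_0^t f(X_s)\dr s.
\end{equation}
We ask for which $f$ the variable $A_t$ has a limit law after centering and scaling. Let $\sca$ be a scale function, that is, a strictly increasing solution of $\frac12\sigma^2\sca''+b\sca'=0$ with $\sca(0)=0$. The following is our only standing hypothesis.

\begin{assumption}\label{assump}
The process $X$ is positive recurrent: $\sca(\R)=\R$ and $[\sigma^2\sca']^{-1}$ is integrable. The function $f$ is Borel, locally integrable and not almost everywhere constant.
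\end{assumption}

We fix the multiplicative constant in $\sca$ so that the invariant measure $\mu(\dr x)=[\sigma^2(x)\sca'(x)]^{-1}\dr x$ has mass one. The problem is encoded by two functions $G$ and $F$, the second being defined up to an additive constant:
$$G(x)=\mu(\{\sca\le x\}),\qquad \dr F=\tilde f\,\dr G,\quad\text{where }\tilde f=f\circ\sca^{-1}.$$
In this notation, the main hypothesis of B\'ethencourt \cite{B} is that $f$ is locally bounded, is centered if it is integrable, and satisfies
\begin{equation}\label{hypB}
\lim_{x\to+\infty}|x|^{2-1/\alpha}\ell(|x|)F'(x)=p,\qquad \lim_{x\to-\infty}|x|^{2-1/\alpha}\ell(|x|)F'(x)=q,
\end{equation}
with $\alpha>0$, $(p,q)\ne(0,0)$ and $\ell$ positive, continuous and slowly varying. He deduces finite-dimensional convergence to a stable process of index $\alpha\wedge2$. He also requires that $f$ be continuous if $\alpha\ge2$, and that $|\sca|^\eta\in\mathrm L^1(\mu)$ for some $\eta>0$ if $\alpha=1$. Our aim is to find conditions which are necessary as well as sufficient.

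\medskip
A \emph{normalization} is a family of numbers $a_r>0$, $c_r\in\R$, defined for large $r$. Its \emph{rescaled process} and its \emph{profile} are
$$Y^r_t=\frac{A_{rt}-c_r\,rt}{a_r},\qquad \Phi_r(x)=\frac r{a_r}\big(F(rx)-c_rG(rx)-d_r\big),$$
where $d_r$ is chosen so that $\int_{-1}^1\Phi_r=0$. We say that $A$ is \emph{attracted} to a non-degenerate law $\Lambda$ if $Y_1^r\Rightarrow\Lambda$ as $r\to\infty$ for some normalization. The role played by the truncated variance for sums of independent variables is played here by the non-decreasing function
\begin{equation}\label{defV}
V(r)=\min_{c,d\in\R}\int_{-r}^r\big(F(x)-cG(x)-d\big)^2\dr x.
\end{equation}
It is positive for large $r$ because $f$ is not constant. The \emph{canonical normalization} consists of $a_r^*=\sqrt{rV(r)}$ and of the value $c_r^*$ of $c$ at which the minimum is attained. We denote its rescaled process by $Y^{*r}$ and its profile by $\Phi_r^*$.

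\medskip
For $\alpha\in(0,2)$ and $x>0$, put $h_\alpha(x)=\frac{\alpha}{1-\alpha}(x^{1/\alpha-1}-\alpha)$ if $\alpha\neq1$, and $h_1(x)=1+\log x$. Thus $h_\alpha'(x)=x^{1/\alpha-2}$ and $\int_0^1h_\alpha=0$. The \emph{power profiles} are
$$\Phi^\alpha_{p,q}(x)=p\,h_\alpha(x)\one_{\{x>0\}}-q\,h_\alpha(-x)\one_{\{x<0\}},\qquad (p,q)\ne(0,0).$$
Let $S^{\alpha,p,q}$ be the $\alpha$-stable L\'evy process with $\E[\exp(i\xi S_1^{\alpha,p,q})]=\exp(\chi_\alpha(p\xi)+\chi_\alpha(q\xi))$, where, with $\gamma$ the Euler constant,
\begin{align*}
\chi_\alpha(\xi)&=-\frac{2^{\alpha-2}\pi}{\alpha\sin(\alpha\pi/2)}\Big(\frac{\alpha^\alpha}{\Gamma(\alpha)}\Big)^2|\xi|^\alpha\Big(1-i\tan\frac{\alpha\pi}2\sgn\xi\Big)+\frac{i\alpha^2\xi}{\alpha-1}\qquad(\alpha\ne1),\\
\chi_1(\xi)&=-\frac\pi2|\xi|-i\xi\big(\log|2\xi|+2\gamma\big)+i\xi.
\end{align*}

\begin{theorem}\label{main}
Grant Assumption \ref{assump}.
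\begin{enumerate}[label=(\roman*)]
\item Given $(a_r)$, there exists $(c_r)$ such that $Y_1^r$ is tight as $r\to\infty$ if and only if $rV(\lambda r)=O(a_r^2)$ for every $\lambda>0$. If $Y_1^r$ converges to a non-degenerate law, this law is stable, of some index $\alpha\in(0,2]$. The finite-dimensional distributions of $Y^r$ then converge to those of the associated L\'evy process, and
$$a_r\asymp\sqrt{rV(r)},\qquad \frac{\log V(r)}{\log r}\longrightarrow\frac2\alpha-1.$$
\item $A$ is attracted to a Gaussian law if and only if $V$ is slowly varying. In that case $\frac12Y^{*r}$ converges in law to a standard Brownian motion, for the locally uniform topology.
\item Let $\alpha\in(0,2)$ and $k\in\R$. If a normalization satisfies $\Phi_r\to\Phi^\alpha_{p,q}+\frac k2\sgn$ in $\Lloc(\R)$, then $Y^r$ converges in law to $(S_t^{\alpha,p,q}+kt)_{t\ge0}$ for the Skorokhod $\Mo$ topology.
\item Conversely, suppose that for some normalization $Y_1^r$ converges to a non-degenerate stable law of index $\alpha<2$. Suppose also that
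\begin{enumerate}[label=(\alph*)]
\item either $f$ is monotone,
\item or $Y^r$ converges for $\Mo$ and the limit has jumps of both signs.
\end{enumerate}
Then $\Phi_r^*\to\Phi^\alpha_{p,q}$ in $\Lloc(\R)$ for some $(p,q)\ne(0,0)$.
\end{enumerate}
\end{theorem}

In view of the classical theory of domains of attraction, one would expect $A$ to be attracted to some law exactly when $V$ is regularly varying and a balance condition holds. The next theorem shows that this is true when one end of the line dominates, and false in general. It also gives a criterion which is always valid. The balance is measured by
$$\omega_\pm(r)=\int_0^1\Phi_r^*(\pm x)^2\dr x,\qquad\theta_\pm(r)=\pm\int_0^1(2x-1)\Phi_r^*(\pm x)\dr x.$$
Note that $\omega_+(r)+\omega_-(r)=1$.

\begin{theorem}\label{second}
Grant Assumption \ref{assump}.
\begin{enumerate}[label=(\roman*)]
\item Fix a normalization. For $\xi\ne0$ there is a unique complex number $\psi_r(\xi)$ such that
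$$\tfrac12U''+i\xi U\,\dr\Phi_r=\psi_r(\xi)\delta_0,\qquad U(0)=1,\qquad U'\in\mathrm L^2(\R)$$
has a solution in the sense of distributions. For any law $\Lambda$, one has $Y_1^r\Rightarrow\Lambda$ if and only if $e^{\psi_r(\xi)}\to\int e^{i\xi x}\Lambda(\dr x)$ for every $\xi\ne0$.
\item If $V$ is regularly varying and $\omega_\pm(r)$, $\theta_\pm(r)$ converge, then $Y_1^{*r}$ converges to a non-degenerate law. If $\omega_-(r)\to0$ or $\omega_+(r)\to0$, these conditions are also necessary for $A$ to be attracted to some law.
\item If $Y_1^r$ converges to a non-degenerate stable law of index $\alpha<2$ whose L\'evy measure is carried by one half-line, then $Y^r$ converges for $\Mo$.
\item Let $\alpha\in(0,2)$, and if $\alpha=1$ assume that $|\sca|^\eta\in\mathrm L^1(\mu)$ for some $\eta>0$. There is a continuous $f$ such that $V$ is not regularly varying, although $Y^r$ converges for $\Mo$ to a non-degenerate $\alpha$-stable process, with $a_r=r^{1/\alpha}$ and suitable $c_r$.
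\end{enumerate}
\end{theorem}

When $\alpha<2$, both ends contribute and Theorem \ref{main}-(iv) does not apply, the only exact criterion we have is Theorem \ref{second}-(i), which is not in closed form. Theorem \ref{second}-(iv) shows that it cannot be reduced to regular variation.

\begin{remark}
Except for Theorem \ref{second}-(iv), the proofs use only the representation \eqref{rep} below. They apply whenever $\dr G$ is a probability measure with $0$ in its support. This covers reflected diffusions and birth and death processes. If $G=0$ on $(-\infty,0)$, then $\Phi_r^*$ is constant there. As $\Phi_r^*$ is orthogonal to $1-G(r\,\cdot)$ in $\mathrm L^2(-1,1)$, we get $\omega_-(r)\le\int_0^1(1-G(rx))^2\dr x\to0$. So for a process reflected on a half-line, Theorem \ref{second}-(ii) is a necessary and sufficient condition for every $f$ and every $\alpha\in(0,2]$.
\end{remark}

We also determine what happens under \eqref{hypB} when $\alpha=1$. The moment assumption of \cite{B} cannot simply be dropped, and Proposition \ref{critical} gives the exact condition which replaces it.

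\subsection*{References}

The reduction of $A$ to a sum of independent cycles is classical, see Tanaka \cite{T}. For Markov chains, see Kesten \cite{Ke}, and Wolfson \cite{Wo}, who shows that limit laws must be stable. When $V$ is bounded, the sufficiency in Theorem \ref{main}-(ii) is essentially the usual central limit theorem for diffusions, see van der Vaart and van Zanten \cite{VZ}. Sufficient conditions for Gaussian limits with other normalizations are given by Cattiaux, Chafa\"i and Guillin \cite{CCG}.

\medskip
The closest work is \cite{B}, which extends a method of Fournier and Tardif \cite{FT}. From these papers we take the coupling of all the rescaled processes with one Brownian motion. Berger, B\'ethencourt and Tardif \cite{BBT}, in their study of null recurrent diffusions, assume regular variation of $F$ rather than of $F'$, for $f$ having the sign of $x$. Convergence for $\Mo$ in the model of \cite{FT} is proved in \cite{B2}. The link between $\Mo$ convergence and monotonicity within cycles appears in Melbourne and Zweim\"uller \cite{MZ}.

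\medskip
Kasahara and Watanabe \cite{KW,KW2} attached L\'evy processes to monotone, locally square integrable strings. They deduced stable and Gaussian fluctuations for inverse local times and for occupation times of a half-line; see also Yamato and Yano \cite{YY}. Our proofs of sufficiency follow their idea, without the monotonicity.

\medskip
Our proofs of necessity rest on the inverse spectral theorem of Eckhardt and Kostenko \cite{EK}, whose probabilistic meaning was found by Kwa\'snicki \cite{Kw}. Deducing regular variation by rescaling a string goes back to Kasahara \cite{Ka}. Theorem \ref{second}-(ii) is an analogue, at low energy and with a moving centering, of a theorem of Langer, Pruckner and Woracek \cite{LPW} on Weyl coefficients. As far as we know, the tightness criterion, the converse statements for general $f$, the counterexamples and Proposition \ref{critical} are new.

\subsection*{Plan of the paper}

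Section \ref{prelim} attaches a L\'evy process to each locally square integrable function and describes the limits of such processes. The two theorems are proved in Section \ref{proofs}. Section \ref{appl} treats examples and the critical case $\alpha=1$.

\subsection*{Notations}

We write $\one_+$ and $\one_-$ for the indicators of $(0,\infty)$ and $(-\infty,0)$, and call their linear combinations \emph{step functions}. The norm of $\mathrm L^2(-\lambda,\lambda)$ is $\|\cdot\|_{[\lambda]}$, and $G_r=G(r\,\cdot)$. Thus $G_r\to\one_+$ boundedly on $\R\setminus\{0\}$. A family indexed by $r$ is called tight, or bounded, if it is so along every sequence $r_n\to\infty$. We use Potter's bounds and the uniform convergence theorem for regularly varying functions as in \cite[Chapter 1]{BGT}.

\section{Preliminaries}\label{prelim}

\subsection{Brownian local times}

Let $W$ be a Brownian motion, $(L_u^x)$ its jointly continuous occupation densities, and $\tau_t=\inf\{u:L_u^0>t\}$; see \cite{RY}. We have $\E[L^x_{\tau_1}]=1$. The mean number of excursions that reach a level $y>0$ before $\tau_1$ is $1/(2y)$. For a real function $\Phi\in\Lloc(\R)$, set
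$$K_u(\Phi)=2\int_0^{W_u}\Phi(x)\dr x-2\int_0^u\Phi(W_s)\dr W_s,\qquad Z_t(\Phi)=K_{\tau_t}(\Phi).$$
The stochastic integral has the finite bracket $\int\Phi(x)^2L_u^x\dr x$. The map $K$ is linear and vanishes on constants. By the strong Markov property, $Z(\Phi)$ is a L\'evy process. If $\Phi$ has locally bounded variation, the It\^o--Tanaka formula gives
\begin{equation}\label{IT}
K_u(\Phi)=\int_\R L_u^x\,\dr\Phi(x).
\end{equation}

\begin{lemma}\label{lemK}
\begin{enumerate}[label=(\roman*)]
\item If $\Phi_n\to\Phi$ in $\Lloc$, then $K(\Phi_n)\to K(\Phi)$ locally uniformly in probability.
\item If $(\Phi_n)$ is bounded in $\Lloc$, then $(K(\Phi_n))$ is tight in $C([0,\infty))$.
\item If $\Phi$ is monotone on $(0,\infty)$, then a.s.\ $K(\Phi)$ is monotone, in the same direction, during each positive excursion of $W$. The same holds for $(-\infty,0)$ and negative excursions.
\end{enumerate}
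\end{lemma}

\begin{proof}
\textbf{Item (i).} The primitives converge locally uniformly, and $\int(\Phi_n-\Phi)^2L_u^x\dr x\to0$ a.s.

\medskip\noindent
\textbf{Item (ii).} The primitives are equicontinuous on compact sets by the Cauchy--Schwarz inequality. If $\sup_{[0,v]}|W|\le R$, the increment of the bracket over $[u,v]$ is at most $\|\Phi_n\|_{[R]}^2\sup_x(L_v^x-L_u^x)$. So the brackets are a.s.\ locally equicontinuous, and the Dubins--Schwarz theorem gives tightness.

\medskip\noindent
\textbf{Item (iii).} The process $K(\Phi\one_-)$ is constant during positive excursions. The functions $\Phi(x\vee\eta)\one_+(x)$ converge to $\Phi\one_+$ in $\Lloc$ as $\eta\to0$, and the claim holds for them by \eqref{IT}. Now use (i).
\end{proof}

\subsection{Indefinite strings}

By a \emph{string} we mean a pair $(w,\upsilon)$, where $w\in\Lloc([0,\infty))$ is real and $\upsilon$ is a non-negative Radon measure on $[0,\infty)$. We say that $(w_n,\upsilon_n)\to(w,\upsilon)$ if
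$$w_n\to w\ \text{ weakly in }\Lloc,\qquad w_n^2\dr x+\upsilon_n\to w^2\dr x+\upsilon\ \text{ vaguely on }[0,\infty).$$
If $\upsilon=0$, this forces $w_n\to w$ strongly in $\Lloc$. For $z\in\mathbb C\setminus\R$, consider the equation
\begin{equation}\label{string}
z\,m(z)g(0)+\int_0^\infty U'g'\,\dr x=-z\int_0^\infty w\,(Ug)'\dr x+z^2\int_{[0,\infty)}Ug\,\dr\upsilon,
\end{equation}
required for all compactly supported $g\in H^1([0,\infty))$. The following is the case of infinite length of \cite[Lemmas 4.2 and 5.1, Theorem 6.1, Proposition 6.2, Lemmas 7.1 and 7.2]{EK}.

\begin{theorem}[Eckhardt--Kostenko]\label{EK}
For each string and each non-real $z$, equation \eqref{string} has a unique solution $(U,m(z))$ with $U(0)=1$, $U'\in\mathrm L^2(\dr x)$ and $U\in\mathrm L^2(\upsilon)$. The function $m$ is called the Weyl function of the string.
\begin{enumerate}[label=(\roman*)]
\item The map $(w,\upsilon)\mapsto m$ is a bijection onto the set of functions
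\begin{equation}\label{herglotz}
m(z)=vz+k+\int_{\R\setminus\{0\}}\Big(\frac1{\zeta-z}-\frac\zeta{1+\zeta^2}\Big)\varrho(\dr\zeta),
\end{equation}
with $v\ge0$, $k\in\R$, $\varrho\ge0$ and $\int(1+\zeta^2)^{-1}\varrho(\dr\zeta)<\infty$. Moreover $v=\upsilon(\{0\})$.
\item A sequence of strings converges to a given string if and only if the Weyl functions converge locally uniformly to its Weyl function.
\item If $v=0$ and $\varrho$ is carried by $(0,\infty)$, then $\upsilon=0$ and $w$ has a non-decreasing version.
\end{enumerate}
\end{theorem}

The functions \eqref{herglotz} are the Herglotz functions such that $y\operatorname{Im}m(iy)\to0$ as $y\downarrow0$. From \eqref{string} one reads that adding a constant to $w$ adds the same constant to $m$, and that the string $(k,v\delta_0)$ has Weyl function $vz+k$.

Observe that $\frac{i\xi}{\zeta-2i\xi}=\frac12(\frac{\zeta}{\zeta-2i\xi}-1)$ is the exponent of a compound Poisson process with exponential jumps. Hence $i\xi m(2i\xi)$ is the characteristic exponent of a L\'evy process, which we call \emph{the L\'evy process of the string}. Its Gaussian variance is $4v$, and its L\'evy measure $\nu$ satisfies
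\begin{equation}\label{levy}
\nu(\{y:\pm y>x\})=\frac12\int_{\{\pm\zeta>0\}}e^{-|\zeta|x/2}\varrho(\dr\zeta),\qquad x>0.
\end{equation}
The law of this process determines $m$, and therefore the string.

The right and left \emph{halves} of $\Phi\in\Lloc(\R)$ are the strings $(x\mapsto\Phi(x),0)$ and $(x\mapsto-\Phi(-x),0)$. The next lemma is a two-sided form of a result of \cite{Kw}. We include its short proof.

\begin{lemma}\label{weyl}
If the halves of $\Phi$ have Weyl functions $m_+$ and $m_-$, then for $\xi\ne0$,
$$\E[e^{i\xi Z_t(\Phi)}]=e^{t\psi},\qquad\text{where }\psi=i\xi(m_++m_-)(2i\xi).$$
\end{lemma}

\begin{proof}
By Lemma \ref{lemK}-(i) and Theorem \ref{EK}-(ii), we may assume that $\Phi\in C_c^\infty(\R\setminus\{0\})$. Let $U_\pm$ solve \eqref{string} for the two halves with $z=2i\xi$, and put $U(\pm x)=U_\pm(x)$ for $x\ge0$. Adding the two equations gives
\begin{equation}\label{ode}
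\tfrac12U''+i\xi U\,\dr\Phi=\psi\delta_0.
\end{equation}
Near $\pm\infty$ the function $U$ is affine, hence constant since $U'\in\mathrm L^2$. By the It\^o--Tanaka formula, $U(W_u)\exp(i\xi K_u(\Phi)-\psi L_u^0)$ is a local martingale. It is bounded up to time $\tau_t$, so optional stopping gives the result.
\end{proof}

We call $(w_\pm,\upsilon_\pm)$ a \emph{limit pair} of $(\Phi_n)$ if, along a subsequence, the two halves of $\Phi_n$ converge to these two strings. We then write $Z^+$ and $Z^-$ for their L\'evy processes, taken independent. Along that subsequence, Theorem \ref{EK}-(ii) and Lemma \ref{weyl} give
\begin{equation}\label{limpair}
Z_1(\Phi_n\one_\pm)\Rightarrow Z_1^\pm,\qquad Z_1(\Phi_n)\Rightarrow Z_1^++Z_1^-.
\end{equation}

\begin{lemma}\label{compact}
Assume that $\int_{-1}^1\Phi_n=0$. Then $(Z_1(\Phi_n))$ is tight if and only if $(\Phi_n)$ is bounded in $\Lloc$. In that case every subsequence has a limit pair.
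\end{lemma}

\begin{proof}
Suppose that $(w_n)$ is bounded in $\Lloc([0,\infty))$. Along a subsequence, $w_n$ has a weak limit $w$ and $w_n^2\dr x$ has a vague limit. The latter dominates $w^2\dr x$ by weak lower semicontinuity. So bounded sequences have limit pairs, and tightness follows from \eqref{limpair}.

Conversely, suppose that $Z_1(\Phi_n)$ converges in law. It suffices to find a bounded subsequence. The limit is infinitely divisible, with some exponent $\psi$, and $i\xi(m_{+,n}+m_{-,n})(2i\xi)\to\psi(\xi)$. Adding a constant $k_n$ to $\Phi_n$ adds $\pm k_n$ to $m_{\pm,n}$. Choose $k_n$ so that $\operatorname{Re}m_{+,n}(i)$ becomes zero. The two imaginary parts at $i$ are non-negative and the sum converges, so both sequences are now bounded at $i$. By normality, they have Herglotz limits $m_\pm$ along a subsequence. Moreover
$$0\le y\operatorname{Im}m_\pm(iy)\le-2\operatorname{Re}\psi(y/2)\longrightarrow0\qquad\text{as }y\downarrow0.$$
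So $m_\pm$ are Weyl functions of strings. By Theorem \ref{EK}-(ii), $\Phi_n+k_n$ is bounded in $\Lloc$ along the subsequence. Finally $k_n=\frac12\int_{-1}^1(\Phi_n+k_n)$ is bounded too.
\end{proof}

\subsection{Stable processes}

\begin{lemma}\label{stable}
The L\'evy process of the string $(ph_\alpha,0)$ has exponent $\chi_\alpha(p\xi)$. The process $Z(\Phi^\alpha_{p,q}+\frac k2\sgn)$ has the law of $(S_t^{\alpha,p,q}+kt)_{t\ge0}$.
\end{lemma}

\begin{proof}
Let $j(x)$ be $0$, $\one_{\{x\le1\}}$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. It is shown in \cite[Section 2.3]{B}, following Biane and Yor \cite{BY}, that $\int_0^\infty x^{1/\alpha-2}(L^x_{\tau_t}-tj(x))\dr x$ is a L\'evy process whose exponent is $\chi_\alpha$ without its last term. By \eqref{IT} and Lemma \ref{lemK}-(i),
$$Z_t(h_\alpha\one_+)=\lim_{\eta\to0}\Big(th_\alpha(\eta)+\int_\eta^\infty x^{1/\alpha-2}L_{\tau_t}^x\dr x\Big).$$
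The two processes therefore differ by the drift $\lim_{\eta\to0}(h_\alpha(\eta)+\int_\eta^\infty x^{1/\alpha-2}j(x)\dr x)$. This equals $\alpha^2/(\alpha-1)$ if $\alpha\ne1$, and $1$ if $\alpha=1$. The second claim follows from Lemma \ref{weyl} and $Z_t(\sgn)=2t$.
\end{proof}

\subsection{The $\Mo$ topology}

The $\Mo$ distance between two c\`adl\`ag functions on $[0,T]$ is the infimum of the uniform distances between continuous, order-preserving parametrizations of their completed graphs. Convergence on $[0,\infty)$ means convergence on $[0,T]$ for every continuity point $T$ of the limit. If $Y^n$ converges in law for $\Mo$ to a L\'evy process, then for all $T,\eta>0$,
\begin{equation}\label{M1}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pb\Big(\sup_{t_1\le t_2\le t_3\le(t_1+\delta)\wedge T}\operatorname{dist}\big(Y^n_{t_2},[Y^n_{t_1},Y^n_{t_3}]\big)>\eta\Big)=0,
\end{equation}
where $[x,y]$ is the segment with endpoints $x$ and $y$. See Whitt \cite[Chapter 12]{Wh}.

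\section{Main proofs}\label{proofs}

We first show that $Y^r$ can be replaced by the L\'evy process $Z(\Phi_r)$ as soon as one of them is tight. Each statement then becomes a question about the limit pairs of the profile.

\subsection{Scale function and speed measure}

The process $\sca(X)$ is a Brownian motion time-changed by the inverse of $C_u=\int L_u^x\dr G(x)$. By the occupation times formula, we may therefore construct $A$ so that
\begin{equation}\label{rep}
A_{C_u}=\int L_u^x\,\dr F(x),\qquad u\ge0.
\end{equation}
Apply this to the Brownian motion $(rW_{u/r^2})_{u\ge0}$ and use \eqref{IT}. We obtain, for each $r$, a version of $Y^r$ such that
\begin{equation}\label{coupling}
Y^r_{C_u^r}=K_u(\Phi_r),\qquad\text{where } C_u^r=\int L_u^{x/r}\dr G(x).
\end{equation}
By dominated convergence, $C^r\to L^0$ locally uniformly a.s. Let $\tau^r$ be the right-continuous inverse of $C^r$, so that $Y^r_t=K_{\tau_t^r}(\Phi_r)$. As $\tau$ has no fixed discontinuity, $\tau_t^r\to\tau_t$ a.s.\ for each $t>0$.

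\begin{lemma}\label{regen}
For all $t,t'\ge0$ one can write $A_{t+t'}=A_t+A'_{t'}+E_{t,t'}$, where $A'$ is a copy of $A$ independent of $A_t$, and the whole family $(E_{t,t'})_{t,t'\ge0}$ is tight.
\end{lemma}

\begin{proof}
Put $T_n=C_{\tau_n}$ and $R_n=\int(L_{\tau_n}^x-L_{\tau_{n-1}}^x)(\dr G+|\dr F|)(x)$. The pairs $(T_n-T_{n-1},R_n)$ are i.i.d.\ and finite, and $\E[T_1]=1$. The variable $R_n$ bounds both the length of $[T_{n-1},T_n]$ and the oscillation of $A$ on it.

There is a constant $k$ such that the renewal measure of any interval of length $l$ is at most $k(1+l)$. Condition on the $n$-th pair and sum over $n$. We find that the mean number of $n$ such that $[T_{n-1},T_n]$ meets $[t,t+l]$ and $R_n\ge y$ is at most
$$k\,\E\big[(1+l+T_1)\one_{\{R_1\ge y\}}\big].$$
This bound does not depend on $t$. It is finite for $y=0$ and tends to $0$ as $y\to\infty$. Hence, for each $l$, the oscillation of $A$ on $[t,t+l]$ is tight uniformly in $t$. So is $D_t-t$, where $D_t$ is the first $T_n$ larger than $t$.

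Now let $A'=A_{D_t+\cdot}-A_{D_t}$. By the strong Markov property it is a copy of $A$ independent of $A_t$. The error $E_{t,t'}=(A_{D_t}-A_t)-(A_{D_t+t'}-A_{t+t'})$ is tight by the above.
\end{proof}

The next proposition assumes nothing on $(a_r,c_r)$. In particular it allows the unbounded centerings which occur when $\alpha=1$.

\begin{proposition}\label{transfer}
Fix a normalization and let $r\to\infty$ along a sequence. The following are equivalent:
\begin{center}
(a) $(Y_1^r)$ is tight;\qquad (b) $(Z_1(\Phi_r))$ is tight;\qquad (c) $(\Phi_r)$ is bounded in $\Lloc$.
\end{center}
If they hold, then $Y_t^r-Z_t(\Phi_r)\to0$ in probability for each $t$, in the coupling \eqref{coupling}.
\end{proposition}

\begin{proof}
Lemma \ref{compact} says that (b) and (c) are equivalent. Under (c), Lemma \ref{lemK}-(ii) and $\tau_t^r\to\tau_t$ give $K_{\tau^r_t}(\Phi_r)-K_{\tau_t}(\Phi_r)\to0$ in probability. This is the last assertion, and (a) follows. It remains to show that (a) implies (b). In Steps 1 and 2 we suppose that $a_r\ge1$.

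\medskip\noindent
\textit{Step 1: the family $(Y_t^r)$, indexed by $r$ and $t\in[0,2]$, is tight.} The centering is linear in $t$. So by Lemma \ref{regen}, $Y^r_{t+t'}$ is the sum of independent copies of $Y_t^r$ and $Y_{t'}^r$, up to an error which is tight in $(r,t,t')$.

Take $t'=1-t$, and let $e_r(t)$ be a median of $Y_t^r$. If a sum of two independent variables lies in $[-R,R]$ with probability at least $1-\varepsilon>1/2$, then each of them lies within $2R$ of its median with probability at least $1-\varepsilon$. Hence the variables $Y_t^r-e_r(t)$, $t\le1$, form a tight family. Using the decomposition again, we find $k$ independent of $r$ such that
$$|e_r(1)|\le k,\qquad|e_r(t+t')-e_r(t)-e_r(t')|\le k\quad\text{whenever }t+t'\le1.$$
The number $\bar e=\sup_{[0,1]}|e_r|$ is finite, because $Y^r$ has continuous paths. For $t\le1/2$, comparing $t$ with $2t$ gives $|e_r(t)|\le(\bar e+k)/2$. For $t\ge1/2$ we have $|e_r(t)|\le|e_r(1-t)|+2k$. Therefore $\bar e\le5k$. This proves tightness for $t\le1$, and one more use of the decomposition extends it to $t\le2$.

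\medskip\noindent
\textit{Step 2.} Let $\Sigma=C^r_{\tau_1}$, so that $Z_1(\Phi_r)=Y^r_\Sigma$ and $\Sigma\to1$ a.s. The process $\hat Y^r=Y^r_{\Sigma+\cdot}-Y^r_\Sigma$ is a copy of $Y^r$ independent of $\Sigma$. On $\{\Sigma\le2\}$ we have $Z_1(\Phi_r)=Y_2^r-\hat Y^r_{2-\Sigma}$. By Step 1, (b) holds.

\medskip\noindent
\textit{Step 3.} In general, (a) remains true when $a_r$ is replaced by $a_r\vee1$. The new profile is then bounded, so $rV(r)=O((a_r\vee1)^2)$ by \eqref{defV}. Hence $a_r\to\infty$, and the replacement changed only finitely many terms.
\end{proof}

From now on, a limit pair of $(\Phi_r)$ is one obtained along some sequence $r\to\infty$. If $Y_1^r\Rightarrow\Lambda$, then every such sequence has a limit pair, and $Z_1^++Z_1^-$ has law $\Lambda$ for each limit pair.

\begin{proof}[Proof of Theorem \ref{second}-(i)]
A function $U$ with $U(0)=1$ solves \eqref{ode} for some $\psi$ exactly when its two halves solve \eqref{string} with $z=2i\xi$. If also $U'\in\mathrm L^2$, then $\psi=i\xi(m_++m_-)(2i\xi)$. So $\psi_r(\xi)$ exists and is unique by Theorem \ref{EK}, and it is the exponent of $Z(\Phi_r)$ by Lemma \ref{weyl}. Proposition \ref{transfer} gives the equivalence.
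\end{proof}

\subsection{The size of the fluctuations}

Let $g_{r,\lambda}$ be the linear combination of $1$ and $G_r$ closest to $\Phi_r$ in $\mathrm L^2(-\lambda,\lambda)$. The definitions give
\begin{equation}\label{proj}
(\Phi_r-g_{r,\lambda})(\lambda x)=\frac{a^*_{\lambda r}}{\lambda a_r}\Phi^*_{\lambda r}(x),\qquad \|\Phi_r-g_{r,\lambda}\|_{[\lambda]}^2=\frac{rV(\lambda r)}{a_r^2}.
\end{equation}
The Gram matrix of $(1,G_r)$ in $\mathrm L^2(-\lambda,\lambda)$ converges to that of $(1,\one_+)$, which is invertible. We draw two consequences.

First, suppose that $c_r=c_r^*$. Then $\Phi_r$ is orthogonal to $1$ and $G_r$ in $\mathrm L^2(-1,1)$. By Pythagoras' theorem there is $k$ such that, for $\lambda\ge1$ and $r$ large,
\begin{equation}\label{pyth}
\sup_\R|g_{r,\lambda}|^2\le k\|g_{r,\lambda}\|_{[1]}^2\le k\,\frac{r\,(V(\lambda r)-V(r))}{a_r^2}.
\end{equation}

Second, take any normalization and a sequence along which the halves of $\Phi_r$ converge to $(w_\pm,\upsilon_\pm)$. Then $g_{r,\lambda}$ converges in $\Lloc$ to the step function whose values are the means of the weak limit of $\Phi_r$ on $(0,\lambda)$ and on $(-\lambda,0)$. If $\lambda$ is not an atom of $\upsilon_\pm$, we deduce from \eqref{proj} that, along this sequence,
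\begin{align}
\frac{rV(\lambda r)}{a_r^2}\,\omega_\pm(\lambda r)&\longrightarrow Q_\pm(\lambda):=\upsilon_\pm([0,\lambda])+\min_{d\in\R}\int_0^\lambda(w_\pm-d)^2\dr x,\label{Q}\\
\frac{a^*_{\lambda r}}{\lambda a_r}\,\theta_\pm(\lambda r)&\longrightarrow\int_0^1(2x-1)w_\pm(\lambda x)\dr x.\label{theta}
\end{align}
By Theorem \ref{EK}-(i), $Z^\pm$ is deterministic if and only if $Q_\pm\equiv0$.

\begin{proof}[Proof of Theorem \ref{main}-(i)]
If $Y^r_1$ is tight, then $\Phi_r$ is bounded in $\Lloc$, and \eqref{proj} gives $rV(\lambda r)=O(a_r^2)$. Conversely, assume this bound for all $\lambda$ and take $c_r=c_r^*$. Then $\Phi_r$ is bounded by \eqref{proj} and \eqref{pyth}, so $Y_1^r$ is tight.

Now let $Y_1^r\Rightarrow\Lambda$, with $\Lambda$ non-degenerate. By Proposition \ref{transfer}, $Z_1(\Phi_r)\Rightarrow\Lambda$. So $\Lambda$ is infinitely divisible, and the finite-dimensional distributions of $Z(\Phi_r)$, hence of $Y^r$, converge as stated. The variables $Y_t^r$ and $Y_1^{tr}$ are increasing affine functions of $A_{rt}$, and they converge to $\Lambda^{*t}$ and $\Lambda$. By convergence of types, $\Lambda$ is stable of some index $\alpha$, and
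\begin{equation}\label{rv}
a_{tr}/a_r\longrightarrow t^{1/\alpha},\qquad t>0.
\end{equation}

We know that $a_r^*=O(a_r)$. Suppose that $a^*_{r_n}/a_{r_n}\to0$ for some $r_n\to\infty$. By \eqref{rv}, $(r_n/k)V(r_n)/a_{r_n/k}^2\to0$ for each fixed $k$. Put $r_n'=r_n/k_n$, where $k_n\to\infty$ slowly enough. Then $r_n'\to\infty$ and, since $V$ is non-decreasing, $r_n'V(\lambda r_n')/a_{r_n'}^2\to0$ for every $\lambda$. By \eqref{Q}, a limit pair along $(r_n')$ has $Q_\pm\equiv0$. This makes $\Lambda$ degenerate, a contradiction. Thus $a_r\asymp a_r^*$. The limit of $\log V(r)/\log r$ follows from \eqref{rv} along $r=2^n$, and then for all $r$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}-(ii)]
Let $V$ be regularly varying with index $\rho$, and let $\omega_\pm,\theta_\pm$ be the limits of $\omega_\pm(r),\theta_\pm(r)$. By \eqref{proj} and \eqref{pyth}, $\Phi_r^*$ is bounded in $\Lloc$. By orthogonality, \eqref{Q} and \eqref{theta}, each of its limit pairs satisfies, for all but countably many $\lambda$,
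$$\int_0^1w_\pm=0,\qquad\int_0^1(2x-1)w_\pm(\lambda x)\dr x=\theta_\pm\lambda^{(\rho-1)/2},\qquad Q_\pm(\lambda)=\omega_\pm\lambda^\rho.$$
The first two relations determine $w_\pm$. Indeed, the difference $w$ of two solutions satisfies $\int_0^\lambda(2x-\lambda)w(x)\dr x=0$ for all $\lambda$. Differentiating, we get $\lambda w(\lambda)=\int_0^\lambda w$ a.e. So $w$ is constant, and hence zero. The third relation then determines $\upsilon_\pm$. The limit pair is thus unique, and $Y_1^{*r}\Rightarrow Z_1^++Z_1^-$. This law is non-degenerate because $\omega_++\omega_-=1$.

Conversely, suppose that $\omega_-(r)\to0$ and that $Y_1^r\Rightarrow\Lambda$, non-degenerate, for some normalization. By \eqref{Q}, every limit pair has $Q_-\equiv0$. So $Z_1^+$ has law $\Lambda$ up to a translation. Therefore $\upsilon_+$, and $w_+$ up to an additive constant, are the same for all limit pairs. Fix $\lambda>0$ which is not an atom of $\upsilon_+$. Then \eqref{Q} and \eqref{theta} hold as $r\to\infty$, without extraction. In particular $rV(\lambda r)/a_r^2\to Q_+(\lambda)$, and this limit is positive by Theorem \ref{main}-(i). Now \eqref{rv} shows that $V$ is regularly varying, and \eqref{theta} shows that $\theta_+(r)$ converges. Finally $\theta_-(r)^2\le\omega_-(r)\to0$. The case $\omega_+(r)\to0$ is symmetric.
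\end{proof}

\subsection{The L\'evy regime}

\begin{lemma}\label{M1suff}
Suppose that, along a sequence, $\Phi_r\to\Phi$ in $\Lloc$, where $\Phi$ is monotone on each open half-line. Then $Y^r\Rightarrow Z(\Phi)$ for $\Mo$ along this sequence.
\end{lemma}

\begin{proof}
Fix $T>0$. By \eqref{coupling}, the curve $s\mapsto(C^r_{s\tau_T^r},K_{s\tau_T^r}(\Phi_r))$, $s\in[0,1]$, parametrizes the graph of $Y^r$ over $[0,T]$. By Lemma \ref{lemK}-(i), it converges uniformly in probability to $s\mapsto(L^0_{s\tau_T},K_{s\tau_T}(\Phi))$. On $[\tau_{t-},\tau_t]$, the local time equals $t$, and $K(\Phi)$ moves monotonically from $Z_{t-}(\Phi)$ to $Z_t(\Phi)$ by Lemma \ref{lemK}-(iii). So the limit curve parametrizes the completed graph of $Z(\Phi)$, and the $\Mo$ distance on $[0,T]$ tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(iii) and Theorem \ref{second}-(iii)]
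The first statement follows from Lemmas \ref{M1suff} and \ref{stable}. For the second, we may assume that the limit has only positive jumps, by changing $f$ into $-f$. For every limit pair, $Z^+$ and $Z^-$ then have no Gaussian part and no negative jumps. By \eqref{levy} and Theorem \ref{EK}-(iii), $\upsilon_\pm=0$ and $w_\pm$ are non-decreasing. So every sequence $r\to\infty$ has a subsequence to which Lemma \ref{M1suff} applies. The limit is always the L\'evy process associated with the given law.
\end{proof}

For the converse, the difficulty is that a stable process can be written as $Z^++Z^-$ in many ways. The next lemma shows that $\Mo$ convergence restricts this choice.

\begin{lemma}\label{onesign}
If $Y^r$ converges in law for $\Mo$ to a L\'evy process, then for every limit pair, neither $Z^+$ nor $Z^-$ has jumps of both signs.
\end{lemma}

\begin{proof}
We work along a sequence which realizes the limit pair, and suppose that $Z^+$ has jumps of both signs. The case of $Z^-$ is symmetric. Write $K^r=K(\Phi_r)$. The jumps of $Z(\Phi_r\one_+)$ are the increments of $K^r$ over the positive excursions of $W$. By \eqref{limpair}, its L\'evy measure converges to that of $Z^+$ away from $0$. So there are $\eta,\varepsilon>0$ such that, for each sign and all large $r$, the following event has probability at least $4\varepsilon$: the process $\pm K^r$ gains more than $3\eta$ over some positive excursion before $\tau_1$.

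\medskip\noindent
\textit{Step 1: the gain can be made between two fixed levels.} The time spent by $W$ in $[-y,y]$ before $\tau_1$ tends to $0$ with $y$. By Lemma \ref{lemK}-(ii) we can therefore choose $y>0$ such that, for every $r$, with probability at least $1-\varepsilon$, the oscillation of $K^r$ is at most $\eta$ on each subinterval of $[0,\tau_1]$ where $|W|\le y$.

For $y'\in(0,y)$, the mean number of excursions before $\tau_1$ which visit $y,y',y$ in this order is $y'/(2y^2)$. Choose $y'$ so that this is at most $\varepsilon$.

Outside these two exceptional events, an excursion with gain larger than $3\eta$ must reach $y$. It must also gain more than $\eta$ between its first visit to $y$ and its next visit to $y'$. Such an excursion thus exists with probability at least $2\varepsilon$. Let $P_\pm^r$ be the probability that $\pm K^r$ gains more than $\eta$ while $W$ travels from $y$ to its first visit to $y'$. Counting excursions, we get $P_\pm^r/(2y)\ge2\varepsilon$.

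\medskip\noindent
\textit{Step 2: both signs occur in one excursion.} Let $u_1<u_2<u_3<u_4$ be the successive hitting times of $y,y',y,y'$. Let $E$ be the event that $u_1<\tau_1$ and that $W$ does not vanish on $[u_2,u_3]$. By the strong Markov property, for large $r$,
$$\Pb\big(E,\ K^r_{u_2}-K^r_{u_1}>\eta,\ K^r_{u_3}-K^r_{u_4}>\eta\big)\ge\Pb(u_1<\tau_1)\,\frac{y'}y\,(4\varepsilon y)^2>0.$$
On this event, $\max(K^r_{u_2},K^r_{u_3})$ exceeds both $K^r_{u_1}$ and $K^r_{u_4}$ by more than $\eta$. On $E$, the four times $C^r_{u_i}$ converge a.s.\ to the same limit $L^0_{u_1}\le1$. In view of \eqref{coupling}, this contradicts \eqref{M1} with $T=2$.
\end{proof}

\begin{lemma}\label{monotone}
Suppose that $f$ is non-decreasing and that $Y_1^r$ converges to a stable law of index $\alpha<2$. Then for every limit pair, $Z^+$ has no negative jumps and $Z^-$ has no positive jumps.
\end{lemma}

\begin{proof}
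Fix $\varepsilon>0$ and put $k_r=\frac r{a_r}(c_r-\tilde f(\varepsilon r))^+$. If $k_r>0$, then for $x\in(\varepsilon/2,\varepsilon)$,
$$\Phi_r(-x)-\Phi_r(x)=\frac r{a_r}\int_{-rx}^{rx}(c_r-\tilde f)\dr G\ge k_r\big(G_r(x)-G_r(-x)\big).$$
Since $\Phi_r$ is bounded in $\Lloc$, the numbers $k_r$ are bounded. On $[\varepsilon,\infty)$, the function $\Phi_r+k_r(G_r-1)$ is non-decreasing, and its difference with $\Phi_r$ tends to $0$ uniformly.

By Helly's theorem, a weakly convergent sequence of monotone functions converges in $\mathrm L^2$ on compact subsets of the interior. As $\varepsilon$ is arbitrary, $w_+$ is non-decreasing and $\upsilon_+((0,\infty))=0$. Also $\upsilon_+(\{0\})=0$, because $Z^+$ has no Gaussian part. So $Z^+$ has the law of $Z(w_+\one_+)$, which has no negative jumps by Lemma \ref{lemK}-(iii). The left half is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(iv)]
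Let $\nu$ be the L\'evy measure of the limit, and take a limit pair. The L\'evy measures of $Z^+$ and $Z^-$ add up to $\nu$. We claim that they are the restrictions of $\nu$ to the two half-lines, in some order. In case (a), this is Lemma \ref{monotone}, applied to $f$ or to $-f$. In case (b), it follows from Lemma \ref{onesign}, since $\nu$ charges both half-lines.

Neither process has a Gaussian part. By Lemma \ref{stable} and the injectivity in Theorem \ref{EK}, we have $\upsilon_\pm=0$, and $w_+=ph_\alpha$, $w_-=qh_\alpha$ up to additive constants. The pair $(p,q)\ne(0,0)$ is determined by $\nu$ up to exchanging $p$ and $q$. Along the subsequence, $\Phi_r$ therefore converges strongly to $\Phi^\alpha_{p,q}$ plus a step function. By \eqref{proj} with $\lambda=1$,
$$\Phi_r^*=\frac{\Phi_r-g_{r,1}}{\|\Phi_r-g_{r,1}\|_{[1]}}\longrightarrow\frac{\Phi^\alpha_{p,q}}{\|\Phi^\alpha_{p,q}\|_{[1]}}\qquad\text{in }\Lloc.$$
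So $\Phi_r^*$ is relatively compact in $\Lloc$ as $r\to\infty$, with at most two limit points. The map $r\mapsto\Phi_r^*$ is continuous, because dilations act continuously on $\Lloc$. Its set of limit points is thus connected, and reduces to one point.
\end{proof}

When all jumps have the same sign, the two ends may share the L\'evy measure in a way which depends on the scale. This gives the counterexample.

\begin{proof}[Proof of Theorem \ref{second}-(iv)]
\textit{Step 1: a family of strings.} By \eqref{levy} and Lemma \ref{stable}, the measure $\varrho$ of the string $(h_\alpha,0)$ is a multiple of $\zeta^{\alpha-1}\one_+(\zeta)\dr\zeta$. Let $\vartheta:(0,\infty)\to[0,1]$ be Borel. By Theorem \ref{EK}, there are strings $(w_\pm^\vartheta,0)$ with $v=0$ and with measures $\vartheta\varrho$ and $(1-\vartheta)\varrho$. They are unique up to additive constants.

Let $N(\vartheta)=Q_+(1)+Q_-(1)$ for these strings. By dominated convergence and Theorem \ref{EK}-(ii), $N$ is continuous under pointwise convergence of $\vartheta$. For the constant functions $1$ and $1/2$, Lemma \ref{stable} gives
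$$N(1)=\int_0^1h_\alpha^2>0,\qquad N(1/2)=2^{1-2/\alpha}N(1)\ne N(1).$$
We can therefore fix $\delta>0$ so small that the functions $\vartheta_n(\zeta)=\frac34+\frac14(-1)^n\cos(\delta\log\zeta)$ give distinct positive values $N(\vartheta_0)$ and $N(\vartheta_1)$.

\medskip\noindent
\textit{Step 2: the function $f$.} Let $\Phi$ have halves $(w_\pm^{\vartheta_0},0)$. By Lemma \ref{weyl}, $Z(\Phi)$ is $\alpha$-stable with positive jumps. If $\alpha\ne1$, we choose the additive constants so that it is strictly stable. Take $F$ smooth with $F-\Phi\in\mathrm L^2(\R)$, and set $f=(F'/G')\circ\sca$. This function is continuous.

Put $\Phi^{(r)}=r^{1-1/\alpha}\Phi(r\,\cdot)$. By Brownian scaling, $Z_1(\Phi^{(r)})$ has the law of $r^{-1/\alpha}Z_r(\Phi)$. This is the law of $Z_1(\Phi)+c_r$, where $c_r=0$ if $\alpha\ne1$ and $c_r$ is a multiple of $\log r$ if $\alpha=1$. Use the normalization $(r^{1/\alpha},c_r)$. We have
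$$\|r^{1-1/\alpha}F(r\,\cdot)-\Phi^{(r)}\|^2_{\mathrm L^2(\R)}=O(r^{1-2/\alpha})\longrightarrow0.$$
When $\alpha=1$ we may take $\eta<1/2$, and Markov's inequality gives $|G_r(x)-\one_+(x)|\le k|rx|^{-\eta}$. So in all cases $\Phi_r=\Phi^{(r)}-c_r\one_++o(1)$ in $\Lloc$, up to additive constants. Hence $Z_1(\Phi_r)\Rightarrow Z_1(\Phi)$. By Proposition \ref{transfer} and Theorem \ref{second}-(iii), $Y^r\Rightarrow Z(\Phi)$ for $\Mo$.

\medskip\noindent
\textit{Step 3: the function $V$.} By Brownian scaling and \eqref{levy}, the halves of $\Phi^{(r)}$ correspond to the function $\vartheta_0(r^{-1/\alpha}\,\cdot)$. For $r=R^n$ with $R=e^{\alpha\pi/\delta}$, this function is $\vartheta_n$. By \eqref{Q}, $R^{n(1-2/\alpha)}V(R^n)$ tends to $N(\vartheta_0)$ along even $n$ and to $N(\vartheta_1)$ along odd $n$. So $V(R^{n+1})/V(R^n)$ has no limit.
\end{proof}

\subsection{The diffusive regime}

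\begin{lemma}\label{gauss}
If a normalization satisfies $\Phi_r^2\dr x\to\delta_0$ vaguely on $\R$, then $\frac12Y^r$ converges in law to a standard Brownian motion, for the locally uniform topology.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Phi_r\to0$ in $\mathrm L^1_{\mathrm{loc}}$. So $\int_0^{W_u}\Phi_r\to0$ locally uniformly in $u$. Write $-\int_0^u\Phi_r(W_s)\dr W_s=B^r_{H^r_u}$, where $B^r$ is a Brownian motion and $H^r_u=\int\Phi_r^2L_u^x\dr x$. Almost surely $H^r\to L^0$ pointwise, and hence locally uniformly by monotonicity. Thus $H^r-C^r\to0$ locally uniformly. Since $\tau_T^r$ stays bounded, $\sup_{t\le T}|H^r_{\tau_t^r}-t|\to0$ a.s. It follows that $\sup_{t\le T}|Y_t^r-2B_t^r|\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
Let $V$ be slowly varying, and use the canonical normalization. For $\lambda\le1$, \eqref{proj} gives $V(\lambda r)/V(r)\le\|\Phi_r^*\|^2_{[\lambda]}\le1$. For $\lambda>1$, \eqref{pyth} shows that $g_{r,\lambda}\to0$ uniformly, and \eqref{proj} applies again. In both cases $\|\Phi_r^*\|_{[\lambda]}\to1$. So $(\Phi_r^*)^2\dr x\to\delta_0$, and Lemma \ref{gauss} applies.

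Conversely, let $Y_1^r$ converge to a Gaussian law of variance $4v>0$. For every limit pair, $Z^+$ and $Z^-$ have no jumps. So the Weyl functions are $v_\pm z+k_\pm$ with $v_++v_-=v$, and the strings are $(k_\pm,v_\pm\delta_0)$. Hence $Q_+(\lambda)+Q_-(\lambda)=v$ for every $\lambda>0$. By \eqref{Q}, $rV(\lambda r)/a_r^2\to v$ for every $\lambda>0$. Thus $V$ is slowly varying.
\end{proof}

\begin{remark}
If $f\in\mathrm L^1(\mu)$, one may replace $c_r^*$ by $\mu(f)$ in Theorem \ref{main}-(ii). Indeed, $Y_2^{*r}$ and $Y_1^{*2r}$ have centered limits, so $c_{2r}^*-c_r^*=o(a_r^*/r)$. The function $a_r^*/r$ is regularly varying with index $-1/2$, and $c_r^*\to\mu(f)$ by the ergodic theorem. Summing over the scales $2^nr$ gives $c_r^*-\mu(f)=o(a_r^*/r)$.
\end{remark}

\section{Applications}\label{appl}

In this section $\beta=1/\alpha-1$.

\medskip\noindent
\textbf{Constant centering.} Let $\bar F=F-cG-d$ for fixed $c$ and $d$, and take $c_r=c$.

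If $\int_{-r}^r\bar F^2$ is slowly varying, Lemma \ref{gauss} applies with $a_r^2=r\int_{-r}^r\bar F^2$.

Next let $\alpha\in(0,2)\setminus\{1\}$, and suppose that $x^{-\beta}\ell(x)\bar F(\pm x)$ have finite limits as $x\to\infty$, not both zero, for a slowly varying $\ell$. Put $a_r=r^{1/\alpha}/\ell(r)$. Since $\beta>-1/2$, Potter's bounds show that $r\bar F(r\,\cdot)/a_r$ converges in $\Lloc$ to a homogeneous function of degree $\beta$. So Theorem \ref{main}-(iii) applies.

By Karamata's theorem, these two cases contain \eqref{hypB} for every $\alpha\ne1$, and the convergence is now functional.

\medskip\noindent
\textbf{The kinetic model with an arbitrary force.} When $f(x)=x$, the process $A$ is the position of a particle with velocity $X$. Items (ii), (iii) and (iv)-(a) of Theorem \ref{main} then describe all its limit laws, for every force $b$ which makes the velocity positive recurrent. For $\alpha\ne1,2$, the condition takes a familiar form.

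\begin{proposition}
Let $f$ be non-decreasing with $f(\pm\infty)=\pm\infty$, and let $\alpha\in(0,2)\setminus\{1\}$. Put
$$T_\pm(r)=\int_{\{0<\pm\sca\le r\}}|f|\dr\mu\quad\text{if }\alpha<1,\qquad T_\pm(r)=\int_{\{\pm\sca>r\}}|f|\dr\mu\quad\text{if }\alpha>1.$$
Then $A$ is attracted to an $\alpha$-stable law if and only if $T=T_++T_-$ is finite and regularly varying with index $\beta$, and $T_+/T$ converges.
\end{proposition}

\begin{proof}
For the sufficiency, use the previous paragraph with $\ell(x)=x^\beta/T(x)$. If $\alpha<1$, take $c=0$. If $\alpha>1$, take $c=\mu(f)$ and choose $d$ so that $\bar F(\pm\infty)=0$.

For the necessity, Theorem \ref{main}-(iv) gives $\Phi_r^*\to\Phi^\alpha_{p,q}$. By \eqref{rv}, $a_r=a_r^*$ is regularly varying with index $1/\alpha$. Add suitable constant multiples of $a_r/r$ to the minimizers in \eqref{defV}. We obtain $c_r,d_r$ such that
$$\Psi_r:=\frac r{a_r}(F-c_rG-d_r)(r\,\cdot)\longrightarrow\Psi\quad\text{in }\Lloc,$$
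where $\Psi\neq0$ is homogeneous of degree $\beta$. Then
$$\Psi_r(\lambda\,\cdot)-\frac{a_{\lambda r}}{\lambda a_r}\Psi_{\lambda r}=\frac r{a_r}\big[(c_{\lambda r}-c_r)G_{\lambda r}+d_{\lambda r}-d_r\big]$$
tends to $0$ in $\mathrm L^2(-1,1)$, uniformly in $\lambda\in[1,2]$. So $c_{\lambda r}-c_r$ and $d_{\lambda r}-d_r$ are uniformly $o(a_r/r)$. Sum over the dyadic scales below $r$ if $\beta>0$, and above $r$ if $\beta<0$. This gives constants $c,d$ such that $(c_r,d_r)=(c,d)+o(a_r/r)$.

With these constants, $r\bar F(r\,\cdot)/a_r\to\Psi$ in $\Lloc$. The convergence also holds at $\pm1$, because $\bar F$ is monotone near $\pm\infty$. If $\beta<0$, this forces $\bar F(\pm\infty)=0$. Since $f-c\sim f$ at $\pm\infty$, we get $rT_\pm(r)/a_r\to|\Psi(\pm1)|$ in both cases.
\end{proof}

\noindent
\textbf{Oscillating functionals.} Choose $f$ so that $F$ is smooth, vanishes on $(-\infty,0]$, and equals $x^\beta\sin x$ for $x\ge1$. Then $f\notin\mathrm L^1(\mu)$, and \eqref{hypB} fails.

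If $\alpha=2$, then $\int_{-r}^rF^2\sim\frac12\log r$. So $(A_{rt}/\sqrt{2r\log r})_{t\ge0}$ converges to a standard Brownian motion.

If $\alpha<2$, take $a_r=r^{1/\alpha}$ and $c_r=0$. The halves of $\Phi_r$ converge to the strings $(0,\frac12x^{2\beta}\dr x)$ and $(0,0)$, and so do those of $-\Phi_r$. Hence the finite-dimensional distributions of $(r^{-1/\alpha}A_{rt})_{t\ge0}$ converge to those of a non-degenerate symmetric $\alpha$-stable process. However, $\Phi_r^*$ tends weakly to $0$. By Theorem \ref{main}-(iv), the convergence does not hold for $\Mo$.

\medskip\noindent
\textbf{The critical case.} For $\alpha=1$, the centering multiplies the durations of the long excursions by a large factor, and this can change the limit. The following result says exactly when it does.

\begin{proposition}\label{critical}
Let $f$ be locally bounded and satisfy \eqref{hypB} with $\alpha=1$. Put $a_r=r/\ell(r)$ and
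$$\xi_r=\ell(r)\int_{\{|\sca|\le r\}}f\dr\mu,\qquad\Delta(r)=\mu(\{r<|\sca|\le2r\}).$$
There exists $(c_r)$ such that $Y_1^r\Rightarrow S_1^{1,p,q}$ if and only if $\xi_r\Delta(r)\to0$. In that case the convergence holds for $\Mo$.
\end{proposition}

\begin{proof}
For $x\ne0$, set
$$\Psi_r(x)=\ell(r)[F(rx)-F(r\sgn x)],\qquad N_r(x)=G(rx)-G(r\sgn x).$$
By \eqref{hypB}, $\Psi_r$ converges to $\Psi(x)=(p\one_+-q\one_-)(x)\log|x|$, locally uniformly off $0$. By Potter's bounds, $|\Psi_r(x)|\le k|x|^{-1/4}$ for $|x|\le1\le r$. So $\Psi_r\to\Psi$ in $\Lloc$. The function $\Psi$ differs from $\Phi^1_{p,q}$ by a step function. This only adds a drift, which can be absorbed in $c_r$.

\medskip\noindent
\textit{Sufficiency.} Take $c_r=[F(r)-F(-r)]/[G(r)-G(-r)]$. Then $\Phi_r=\Psi_r-\ell(r)c_rN_r$ up to a constant, and $\ell(r)c_r=(1+o(1))\xi_r$. By Theorem \ref{main}-(iii), it is enough to prove that $\xi_rN_r\to0$ in $\Lloc$. For $x>0$ we have
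$$\xi_r=\frac{\ell(r)}{\ell(rx)}\xi_{rx}-\Psi_r(x)+\Psi_r(-x).$$
Hence $\xi_r\Delta(2^jr)\to0$ for each $j\in\mathbb Z$. So $\xi_rN_r\to0$ locally uniformly off $0$.

The same identity gives $|\xi_r|\le kx^{-1/4}(1+|\xi_{rx}|)$ for $1/r\le x\le1$, and therefore $|\xi_r|\Delta(rx)\le k'x^{-1/4}$. Summing over dyadic scales, we get $|\xi_rN_r(x)|\le k''|x|^{-1/4}$ for $1/r\le|x|\le1$. The same bound holds for $|x|<1/r$, because $|N_r|\le1$ and $\xi_r=O(r^{1/4})$. Dominated convergence concludes.

\medskip\noindent
\textit{Necessity.} Put $b_r=\ell(r)c_r$. Off the origin, $\dr\Phi_r=\dr\Psi_r-b_r\dr G_r$. Let $\mathbf n$ be the excursion measure of $W$. For an excursion with total local times $(l^x)$, put $I_r=\int l^x\dr\Psi_r(x)$ and $J_r=\int l^x\dr G_r(x)\ge0$. The L\'evy measures of $Z(\Psi_r)$ and $Z(\Phi_r)$ are the images of $\mathbf n$ under $I_r$ and $I_r-b_rJ_r$.

By Proposition \ref{transfer}, these two processes have the same limit up to a drift. So the integrals of a bounded continuous function $h$ vanishing near $0$ against their L\'evy measures have the same limit \cite[Theorem 8.7]{S}. If $h$ is non-decreasing, then $h(I_r)-h(I_r-b_rJ_r)$ has the sign of $b_r$. Therefore
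\begin{equation}\label{nh}
\mathbf n\big(|h(I_r)-h(I_r-b_rJ_r)|\big)\longrightarrow0.
\end{equation}

Suppose that $|b_r|\,\mu(\{r<\sca\le2r\})$ stays away from $0$ along a sequence. For small $\varepsilon$, the set $E$ of excursions with $\min_{[1,2]}l^x\ge\varepsilon$ has $0<\mathbf n(E)<\infty$. On $E$ we have $|b_rJ_r|\ge\delta$ along the sequence, for some $\delta>0$. Choose $R$ so that $\mathbf n(|I_r|>R)\le\mathbf n(E)/2$ for large $r$. Choose $h$ vanishing on $[-\delta/4,\delta/4]$ and strictly increasing elsewhere. The integrand in \eqref{nh} is then bounded below by a positive constant on $E\cap\{|I_r|\le R\}$, a contradiction. The negative side is identical, so $b_r\Delta(r)\to0$.

Finally, for $x\in(0,1)$,
$$\Phi_r(x)-\Phi_r(-x)=\xi_r+\Psi_r(x)-\Psi_r(-x)-b_r\big(G_r(x)-G_r(-x)\big).$$
Integrate over $(0,1)$ and use that $\Phi_r$ and $\Psi_r$ are bounded in $\Lloc$. This gives $|\xi_r|\le|b_r|+O(1)$, and so $\xi_r\Delta(r)\to0$.
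\end{proof}

If $|\sca|^\eta\in\mathrm L^1(\mu)$, as assumed in \cite{B}, then $\Delta(r)=O(r^{-\eta})$, while $|\xi_r|$ grows more slowly than any power. So the condition holds. It is not automatic. Take $b=0$, and let $\sigma^{-2}$ be a positive continuous probability density giving mass at least $2^{-j-1}$ to $(e^{4^j},2e^{4^j}]$ for every $j\ge1$. The function $f(x)=\sigma^2(x)/(1+|x|)$ satisfies \eqref{hypB} with $\alpha=p=q=1$ and $\ell\equiv1$. Here $\xi_r=2\log(1+r)$, so $\xi_r\Delta(r)$ is unbounded. The conclusion of \cite{B} for $\alpha=1$ therefore fails for every choice of centering.

\end{document}
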